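\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Strong warm inflation from the vacuum at weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-stage dissipative mechanism is constructed that acts at zero temperature and needs no thermalization. The inflaton takes the masses of a finite set of scalars through zero in turn, and the particles created at each passage decay into light fermions. The friction is local and quadratic in the inflaton velocity. It can exceed the Hubble friction by an arbitrarily large factor at arbitrarily weak coupling, with the potential protected by a discrete symmetry alone. The stability criterion, the attractor in expanding space-time and the curvature spectrum are obtained in closed form. In an explicit example the friction is three times the Hubble friction and the spectrum has the observed amplitude.
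\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Inflation is called warm when radiation is produced during the accelerated expansion \cite{wi}. The inflaton then feels a friction $\Upsilon\dot\phi$ in addition to $3H\dot\phi$, and the dissipation is called strong when $Q=\Upsilon/3H$ exceeds one. The long-standing obstacle is that couplings which give friction also deform the potential \cite{yl}.

Berera and Ramos \cite{br} proposed to avoid this with a two-stage process at zero temperature, in which the inflaton excites heavy scalars and these decay into light fermions. They concluded that a weakly coupled theory can fill an initially empty inflating universe with radiation, which need not be thermal. Their calculation was done in flat space-time, and it relied on fermionic partners to cancel the one-loop potential. Moss and Xiong \cite{mx} later showed that its friction coefficient comes from an exponential-decay approximation to the propagator. With the correct spectral function the coefficient vanishes at zero temperature.

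Most later constructions therefore use a thermal bath. The two-stage process works at low temperature with very many fields \cite{mx,lowT}. The Warm Little Inflaton \cite{wli} uses two fermions with periodic masses, although its friction has recently been argued to be much overestimated \cite{gs}. Sphaleron friction \cite{mwi} can be strong and can be reached from a cold start \cite{dgk}, but it rests on thermalization and on a nonperturbative rate. A holographic bath gives $Q\gg1$ at strong coupling and for a large number of colors \cite{sx}.

Friction in the vacuum is known to arise from nonadiabatic particle production. Trapped inflation \cite{trap}, including its variant with a local response \cite{lpsz}, spends a new species on each production event. The scalar instability of \cite{ckss} needs higher-derivative operators to give an attractor. The narrow resonance of \cite{gr} sustains nonthermal radiation with a small effect on the inflaton.

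The closest work is by Ghoshal and Strumia \cite{gs}. They estimated the friction from bursts of two fermion species whose masses cross zero and which then decay. Their example, with $Q=0.2$, falls short of sustaining its bath by a factor of a few, partly because of Pauli blocking, and its one-loop potential must be canceled to a few per cent. They also introduced $Z_N$-symmetric rings of fields that protect the potential. Their tabulated examples with finite $N$ have $Q\le0.2$. Strong dissipation appears there in a five-dimensional limit with a rapidly relaxing thermal bath.

This letter shows that bursts followed by decay give strong dissipation from the vacuum under full parametric control. The inflaton is found to obey
\begin{equation}
\Box\phi+K\,\partial_\mu\phi\,\partial^\mu\phi+V'(\phi)=\xi ,
\qquad
K=\frac{N g^2}{4\pi^3 h\sqrt{N_\psi}\,f},
\label{main}
\end{equation}
where $\xi$ is a calculable noise and the parameters are those of Eq.~(\ref{model}) below. There is a family of parameters along which the couplings and the corrections to Eq.~(\ref{main}) go to zero while $Q\to\infty$. No supersymmetry or thermalization is used, and the number of fields does not depend on the number of e-folds. To our knowledge no earlier mechanism has all of these properties.

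The ingredients are not new. Production followed by decay is instant preheating \cite{fkl}, whose damping rate for an oscillating field is known \cite{mn}. Masses distributed along the inflaton trajectory appear in \cite{bgr}, and $Z_N$ protection in \cite{hook,gs}. The new results are the controlled strong regime, its friction and noise coefficients, its stability and its solution in expanding space-time.

In Sec.~\ref{sect2} the friction is derived from energy balance. Sec.~\ref{sect3} derives it again from kinetic theory, which also gives the stability criterion and the noise. Sec.~\ref{sect4} obtains the consistency conditions and gives an example. Sec.~\ref{sect5} treats expanding space-time, and Sec.~\ref{concl} concludes.

\section{A model with friction in the vacuum}
\label{sect2}

We take $N\ge3$ real scalars $\chi_j$, each coupled to its own $N_\psi$ massless Dirac fermions,
\begin{align}
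{\cal L}&=\frac12(\partial\phi)^2-V(\phi)+\sum_{j=1}^N\Big[\frac12(\partial\chi_j)^2-\frac12m_j^2\chi_j^2
+\sum_{k=1}^{N_\psi}\bar\psi_{jk}\,(i\gamma^\mu\partial_\mu-h\chi_j)\,\psi_{jk}\Big],\nonumber\\
m_j^2&=M^2\sin^2\Big(\frac{\phi}{f}-\frac{\pi j}{N}\Big),\qquad M=gf .
\label{model}
\end{align}
This is the two-stage structure of \cite{br} with periodic masses. One of the masses passes through zero each time $\phi$ advances by
\begin{equation}
\Delta=\pi f/N .
\end{equation}

Apart from $V$, the theory is invariant under $\phi\to\phi+\Delta$ combined with a cyclic relabeling of $j$. The symmetries $\chi_j\to-\chi_j$, $\psi_{jk}\to\gamma_5\psi_{jk}$ keep the fermions massless. A common additive mass for the $\chi_j$ is allowed, and we set its renormalized value to zero, as was also done in \cite{br}. This is the only tuning. The small quartic couplings needed for renormalization are left implicit.

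The mass terms are renormalizable if $\phi/f$ is the phase of a complex field $\Phi$ with a heavy radial mode. The lowest symmetric operator that can give $\phi$ a potential is then $\Phi^{2N}$, so the induced potential is finite. The slowly varying $V(\phi)$ is an input, to be supplied for instance by monodromy.

Consider first the one-loop potential, $V_1=\sum_j m_j^4[\ln(m_j^2/\bar\mu^2)-3/2]/64\pi^2$. Multiplying the two series
\[
\sin^4\theta=\frac{3-4\cos2\theta+\cos4\theta}{8},\qquad
\ln\sin^2\theta=-2\ln2-2\sum_{p\ge1}\frac{\cos2p\theta}{p},
\]
one finds that the coefficient of $\cos2n\theta$ in $\sin^4\theta\ln\sin^2\theta$ is $-3/[n(n^2-1)(n^2-4)]$ for $n\ge3$. The sum over $j$ keeps only multiples of $N$, so
\begin{equation}
V_1={\rm const}-\frac{3M^4}{64\pi^2}\sum_{l\ge1}\frac{\cos(2\pi l\phi/\Delta)}{l\,(l^2N^2-1)(l^2N^2-4)} .
\label{V1}
\end{equation}
This ripple is suppressed by $N^{-4}$ and exerts no mean force. By symmetry, higher loops have the same period. The one-loop correction to the inflaton kinetic term is $\sum_j(\partial_\phi m_j^2)^2/192\pi^2m_j^2=Ng^2/96\pi^2$, a constant that we absorb into $\phi$.

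Now let $\phi$ increase at constant speed $v$, and define
\begin{equation}
\alpha=\frac{N_\psi h^2}{8\pi},\qquad \kappa^2=gv,\qquad
m_*=\frac{\kappa}{\sqrt\alpha},\qquad t_*=\frac1{\sqrt\alpha\,\kappa},\qquad
L=\frac{2\alpha Mf}{v}=\frac{2M^2}{m_*^2}.
\label{defs}
\end{equation}
We work at $\alpha\ll1$ and $L\gg1$. Near a zero of its mass, a mode of $\chi_j$ obeys $\ddot\chi_{\bf k}+(k^2+\kappa^4t^2)\chi_{\bf k}=0$. The vacuum evolves into a squeezed state of pairs $({\bf k},-{\bf k})$, with occupation and density \cite{kls}
\begin{equation}
n_k=e^{-\pi k^2/\kappa^2},\qquad n_0=\int\frac{d^3k}{(2\pi)^3}\,n_k=\frac{\kappa^3}{8\pi^3}.
\label{n0}
\end{equation}
Production lasts a time of order $1/\kappa$, during which the decay probability is $O(\alpha)$.

Afterwards the evolution is adiabatic and the particles decay at the rate $\Gamma=\alpha m^2/\omega$, where $\omega^2=k^2+m^2$. This rate is applied to real, narrow particles only, so the objection of \cite{mx} does not arise. For $k\sim\kappa\ll m$, replacing $\omega$ by $m$ changes $\int\Gamma\,dt$ by $O(\alpha\ln\alpha^{-1})$. With $\theta=vt/f$, the survival probability is then
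\begin{equation}
S=\exp\Big[-\frac L2(1-\cos\theta)\Big].
\end{equation}
Only a fraction $e^{-L}$ of the particles, and of their pair correlations, reaches the next zero at $\theta=\pi$. Each crossing therefore starts from the vacuum again, and the same fields can be used indefinitely.

The mean energy that one particle hands to the fermions is
\begin{equation}
E=\int dt\,\Gamma\omega S=\frac{ML}{2}\int_0^\pi d\theta\,\sin^2\theta\,S
=\pi Me^{-L/2}I_1(L/2)=\sqrt{\frac\pi2}\,m_*B(L),
\label{E}
\end{equation}
where $I_1$ is a modified Bessel function and $B(L)=1-3/(4L)+O(L^{-2})$. The state of the $\chi_j$ is periodic, so the work done by the inflaton over the distance $\Delta$ is $n_0E$ per unit volume. The mean force is therefore $F=n_0E/\Delta$. For $L\gg1$ this is
\begin{equation}
F=Kv^2,\qquad
K\Delta=\sqrt{\frac{\pi}{2\alpha}}\,\frac{g^2}{8\pi^3}=\frac{g^2}{4\pi^2h\sqrt{N_\psi}},
\qquad \Upsilon=Kv .
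\label{K}
\end{equation}
Finite $L$ multiplies $F$ by $B(L)$. Loop corrections are of relative order $\alpha$ and $g^2/16\pi^2$, up to logarithms.

For $L\gg1$ the survival probability at age $\tau$ is $S(\tau)=e^{-\tau^2/2t_*^2}$, so each event is over after a time of order $t_*$. It also starts from a Lorentz-invariant state. If $\partial_\mu\phi$ is timelike and varies slowly on the scale $t_*$, we may go to the local frame in which $\phi$ is homogeneous. This replaces $v^2$ by $\partial_\mu\phi\,\partial^\mu\phi$ and gives the left-hand side of Eq.~(\ref{main}).

\section{Alternative derivation of the friction: kinetic formalism}
\label{sect3}

A force that responds with a delay can amplify short waves even though it slows the homogeneous field. We therefore compute the force directly, without assuming locality. Write $\phi=v[t+\sigma(t,{\bf x})]$, with $\sigma\propto e^{-i\omega t+i{\bf k}\cdot{\bf x}}$ small and $|\omega|,k\ll\kappa$. On these scales the particles from one crossing form a pressureless gas, since their random motion carries them only a distance of order $\kappa^{-1}\ln(m_*/\kappa)$.

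We take $L\to\infty$ and average over the positions of the crossings. If a crossing is at $\phi=vT$, the sum over crossings becomes $\int v\,dT/\Delta$. Its particles have age $\tau=t-T$ and mass $m=\kappa^2(\tau+\sigma)$, and each pulls on the inflaton with force $\partial m/\partial\phi=g$. Define
\begin{equation}
C=\frac{gn_0v}{\Delta},\qquad Z(\omega)=\int_0^\infty d\tau\,S(\tau)\,e^{i\omega\tau}.
\end{equation}
For $\sigma=0$ the force density is $CZ(0)=Ct_*\sqrt{\pi/2}=Kv^2$, in agreement with Eq.~(\ref{K}).

At first order $\sigma$ has four effects.
\begin{enumerate}
\item The crossings that have already occurred are those with $T<t+\sigma(t)$.
\item The density created scales as $v^{3/2}$, so it changes by the fraction $\frac32\dot\sigma(T)$.
\item The decay exponent $\alpha\int m\,dt$ changes by $t_*^{-2}\int_T^t\sigma\,dt'$.
\item The gas moves. Its equation of motion $d(m{\bf u})/dt=-\nabla m$ gives ${\bf u}=-\tau^{-1}\int_T^t\nabla\sigma\,dt'$, and its density changes by the fraction $-\int_T^t\nabla\cdot{\bf u}\,dt'$.
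\end{enumerate}
Adding these gives $\delta F=C\,\Pi(\omega,k)\,\sigma$, where
\begin{equation}
\Pi=1+\int_0^\infty d\tau\,S(\tau)\left[-\frac{3i\omega}{2}e^{i\omega\tau}
-\frac{e^{i\omega\tau}-1}{i\omega t_*^2}
-k^2\int_0^\tau d\tau'\,\frac{e^{i\omega\tau}-e^{i\omega(\tau-\tau')}}{i\omega\tau'}\right].
\label{Pi1}
\end{equation}
The substitution $\tau-\tau'=x\tau$ in the last term brings this to the form
\begin{equation}
\Pi=1-\frac{3i\omega}{2}Z(\omega)+\frac{i}{\omega t_*^2}\big[Z(\omega)-Z(0)\big]
+\frac{ik^2}{\omega}\int_0^1dx\,\frac{Z(\omega)-Z(x\omega)}{1-x}.
\label{Pi2}
\end{equation}
At $k=0$ and $|\omega|t_*\ll1$ one finds $\Pi=-2i\omega Z(0)$, so $\delta F=2Kv\,\delta\dot\phi$ as Eq.~(\ref{main}) requires. At $\omega=0$ one finds $\Pi=-k^2t_*^2$.

The dispersion relation is $\omega^2-k^2-(C/v)\Pi=0$. We now show that \emph{for every $k\ne0$ it has no root with ${\rm Im}\,\omega\ge0$ if and only if}
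\begin{equation}
c_s^2\equiv1-\sqrt{2/\pi}\;\Upsilon t_*>0 .
\label{stab}
\end{equation}
Let $G(\omega)=[\Pi(0,k)-\Pi(\omega,k)]/\omega$. Since $Ct_*^2/v=\sqrt{2/\pi}\,\Upsilon t_*$, the dispersion relation reads
\begin{equation}
\omega^2-c_s^2k^2+\frac Cv\,\omega\,G(\omega)=0 .
\label{disp}
\end{equation}
The function $G$ is entire. It is bounded for ${\rm Im}\,\omega\ge0$, because there $|Z(\omega)|\le Z(0)$ and the last two fractions in Eq.~(\ref{Pi1}) have modulus at most $\tau/t_*^2$ and $1$. On the real axis ${\rm Re}\,Z=Z(0)e^{-y}$ with $y=\omega^2t_*^2/2$, and Eq.~(\ref{Pi2}) gives
\begin{equation}
\frac{{\rm Im}\,G}{Z(0)}=\frac32e^{-y}+\frac{1-e^{-y}}{2y}
+\frac{k^2}{\omega^2}\int_0^1dx\,\frac{e^{-x^2y}-e^{-y}}{1-x}\;>0 .
\label{ImG}
\end{equation}
By the Poisson formula, ${\rm Im}\,G>0$ throughout the upper half plane.

Suppose $c_s^2>0$. Then $\omega=0$ is not a root. For any other $\omega$ with ${\rm Im}\,\omega\ge0$, divide Eq.~(\ref{disp}) by $\omega$. The first two terms have nonnegative imaginary part and the third has positive imaginary part, so there is no root. If $c_s^2=0$, then $\omega=0$ is a root. If $c_s^2<0$, the left-hand side is real on the imaginary axis, positive at $\omega=0$ and negative as $\omega\to i\infty$, so there is a growing mode. This proves the criterion.

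Equation~(\ref{ImG}) also gives the damping rate $(C/v)\,{\rm Im}\,G$ of short waves. For $\omega\simeq k\gg1/t_*$ it is $\sqrt{\pi/2}\,\Upsilon/(kt_*)$.

The same picture gives the noise. A particle that lives for a time $\tau$ delivers an impulse $g\tau$, with $\langle\tau\rangle^2=\pi t_*^2/2$ and $\langle\tau^2\rangle=2t_*^2$. The number of pairs in a squeezed mode has variance $n_k(1+n_k)$. The particle number from one crossing therefore has variance per unit volume
\[
2\int\frac{d^3k}{(2\pi)^3}\,n_k(1+n_k)=(2+2^{-1/2})\,n_0 .
\]
Lifetimes are independent of each other, and so are crossings. Adding the variances due to lifetime and to number, on scales long compared with $t_*$ we obtain
\begin{align}
\langle\xi(x)\xi(x')\rangle&=D\,\delta^4(x-x'),\nonumber\\
D&=\frac{v}{\Delta}\,g^2n_0t_*^2\Big[2+\frac\pi2\big(1+2^{-1/2}\big)\Big]=c_D\,\Upsilon m_*,
\qquad c_D\simeq3.74 .
\label{noise}
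\end{align}

\section{Physical interpretation and an explicit example}
\label{sect4}

Each particle is created with an energy of order $\kappa$, and the inflaton raises this to about $m_*=\kappa/\sqrt\alpha$ before the decay. A weaker Yukawa coupling thus gives more friction. It also puts the radiation into fewer and harder quanta. A large energy density can then be carried at low occupation, where it does not disturb the process that makes it. This is why thermalization is unnecessary.

To quantify this, note that each $\chi_j$ decays at a rate $J=n_0v/(\pi f)$ per unit volume. A decay at mass $m$ gives a fermion and an antifermion of momentum $p=m/2$, with distribution $(4p/m_*^2)e^{-2p^2/m_*^2}dp$. The fermion occupation $n(p)$ obeys
\begin{equation}
(\partial_t-Hp\,\partial_p)\,n=\frac{4\pi^2J}{N_\psi m_*^2\,p}\,e^{-2p^2/m_*^2}.
\end{equation}
Starting from zero, it rises to
\begin{equation}
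n(p)=\epsilon\int_{p/m_*}^\infty\frac{dy}{y^2}\,e^{-2y^2},\qquad
\epsilon=\frac{4\pi^2J}{N_\psi Hm_*^3}=12\pi^2\sqrt{\frac2\pi}\,\frac{Q\alpha^2}{NN_\psi g^2}.
\label{np}
\end{equation}
The last form uses $NJE=3QHv^2$. The energy density of this distribution is $\rho_r=\frac34Qv^2$, as required by $4H\rho_r=\Upsilon v^2$.

We can now list the conditions for Eq.~(\ref{main}) to hold with $Q\gtrsim1$, in addition to $\alpha\ll1$ and $g^2\ll16\pi^2$.

\medskip
i) \emph{Complete decay.} This requires $L\gg1$.

\medskip
ii) \emph{Locality and stability.} Equations (\ref{defs}) and (\ref{K}) give
\begin{equation}
\Upsilon t_*=\frac{Ng^2}{8\pi^{7/2}\sqrt{\alpha L}}\ll1 .
\label{cii}
\end{equation}
This implies Eq.~(\ref{stab}). It also gives $Ht_*=\Upsilon t_*/3Q\ll1$, so the expansion is negligible during one event.

\medskip
iii) \emph{No trapping by the ripple.} We differentiate Eq.~(\ref{V1}) and bound the sum by $\zeta(4)$ times its first coefficient. This gives
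\begin{equation}
\frac{\max|V_1'|}{Kv^2}\le R\equiv\frac{1.6\,L^2}{\alpha^{3/2}(N^2-1)(N^2-4)} .
\label{ciii}
\end{equation}
We require $R\ll1$. In steady motion $|V'|>Kv^2$, so the total potential is then monotonic.

\medskip
iv) \emph{Dilute radiation.} Pauli blocking changes the decay rate by a fraction of order $\epsilon$. Forward scattering gives the scalars a mass
\begin{equation}
\delta m^2=\frac{2N_\psi h^2}{\pi^2}\int dp\,p\,n(p)=\sqrt{8/\pi}\;\epsilon\,\kappa^2 ,
\end{equation}
which multiplies $n_0$ by $e^{-\pi\delta m^2/\kappa^2}\simeq1-5\epsilon$.

Inverse decays are the largest medium effect as $\alpha\to0$. Their rate per unit volume is
\begin{equation}
\int\frac{d^3p_1\,d^3p_2}{(2\pi)^6\,4p_1p_2}\,n(p_1)\,n(p_2)\;16\pi\alpha m^2\;2\pi\,\delta(s-m^2).
\end{equation}
Integration over one crossing gives $\int dt\,m^2\delta(s-m^2)=\sqrt s/\kappa^2$, and the angular average of $\sqrt s$ is $\frac43\sqrt{p_1p_2}$. From Eq.~(\ref{np}), $\int dp\,p^{3/2}n=c\,\epsilon\,m_*^{5/2}$ with $c=2^{-3/4}\Gamma(3/4)/5$. The number of scalars made in this way, divided by $n_0$, is therefore
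\begin{equation}
\delta=\frac{64\pi}{3}\,\frac{c^2\epsilon^2}{\alpha^{3/2}}\simeq1.42\,\frac{\epsilon^2}{\alpha^{3/2}} .
\label{civ}
\end{equation}
Each of them exchanges an energy of order $m_*$ with the inflaton, so the force changes by a fraction of order $\delta$. We require $\delta\ll1$, which implies $\epsilon\ll1$. Scattering among the fermions has a rate of order $\epsilon\alpha^2m_*$, which is of order $\delta\alpha\sqrt L\,H$. It is negligible for the parameters used below.

\medskip
v) \emph{A smooth inflaton.} Three effects generate short-wavelength inflaton fluctuations, and for these we give power-counting estimates.

First, a particle that acts as a source of strength $g$ for a time $\tau$ radiates $g^2(1-\cos k\tau)\,dk/(2\pi^2k)$ inflaton quanta. Let these accumulate for a Hubble time with no damping. Those with $k\lesssim\kappa$ contribute to $\langle\delta\dot\phi^2\rangle/v^2$ and those with $k\gtrsim\kappa$ to $g^2\langle\delta\phi^2\rangle/\kappa^2$. Both ratios are of order $g^2Q\sqrt\alpha/2\pi^2$.

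Second, modes with $k\gtrsim\kappa$ lie outside the analysis of Sec.~\ref{sect3}. At $k\sim\kappa$ their interaction rate is of order $\Upsilon/(\kappa t_*)=\Upsilon\sqrt\alpha$, and it falls at larger $k$. Whatever its sign, it gives a gain exponent of at most order $Q\sqrt\alpha$ while the mode redshifts.

Third, the force has a periodic part of relative size $r\lesssim1$, due to $V_1$ and to the discreteness of the crossings. It modulates the squared mode frequency with amplitude $2\pi rF/\Delta$, and so excites modes with $k=\pi v/\Delta$ at the rate $r\Upsilon/2$. Redshift through this narrow band gives the gain exponent $\pi(r\Upsilon/2)^2/Hk=\frac34r^2QK\Delta$.

All three effects are harmless if
\begin{equation}
Q\sqrt\alpha\lesssim1,\qquad QK\Delta\ll1 .
\label{cv}
\end{equation}

\medskip
These conditions can be met together. At given couplings, $L$ and $Q$ can be chosen freely, since they fix the slope $V'$ and the expansion rate $H$ in units of $f$. Take $N_\psi=1$ and let $\alpha\to0$ with
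\begin{equation}
N\propto\alpha^{-1/2},\qquad g^2\propto\alpha^{11/8},\qquad L\propto\alpha^{-1/8},\qquad Q\propto\alpha^{-1/4}.
\label{family}
\end{equation}
Then
\begin{equation}
\Upsilon t_*\propto\alpha^{7/16},\qquad \epsilon\propto\alpha^{7/8},\qquad
R,\ \delta,\ Q\sqrt\alpha\propto\alpha^{1/4},\qquad QK\Delta\propto\alpha^{5/8}.
\end{equation}
Every correction vanishes as a power of $\alpha$, as do $g$, $h$ and the collective coupling $Ng^2$, while $Q$ diverges. This is the main result of this letter. Along this family the number of fields grows as $Q^2$.

Extreme parameters are not needed. As an example take
\begin{equation}
N=32,\qquad N_\psi=1,\qquad g=0.75,\qquad h=0.7,\qquad L=10,\qquad Q=3 .
\label{example}
\end{equation}
The control parameters are then
\begin{gather*}
\alpha=0.019,\quad 1-B(L)=0.08,\quad \Upsilon t_*=0.093,\quad R=0.056,\\
\epsilon=0.006,\quad \delta=0.02,\quad Q\sqrt\alpha=0.42,\quad QK\Delta=0.06 .
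\end{gather*}
The scales are
\[
t_*^{-1}\simeq97H,\quad \kappa\simeq700H,\quad m_*\simeq5000H,\quad f\simeq1.5\times10^4H,\quad v\simeq6.4\times10^5H^2 ,
\]
and the radiation has $\rho_r^{1/4}\simeq10^3H$. There are about 440 crossings per e-fold. A model that spent a new species on each crossing would need more than $2\times10^4$ scalars for 60 e-folds.

\section{Dynamics in expanding space-time}
\label{sect5}

By condition (ii), each event takes place well inside the horizon. Equation~(\ref{main}) therefore holds in a flat Friedmann-Robertson-Walker universe with the covariant $\Box$, up to relative corrections of order $Ht_*$. The noise correlator in Eq.~(\ref{noise}) acquires a factor $a^{-3}$. The homogeneous equations are
\begin{equation}
\dot v=-V'-3Hv-Kv^2,\qquad \dot\rho_r+4H\rho_r=Kv^3 .
\label{hom}
\end{equation}
The friction does not depend on $\rho_r$, so no seed radiation is needed.

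For constant $H$ and constant slope $V'=-U<0$, the solution that starts from rest is
\begin{equation}
v(t)=\frac{3HQ}{K}\;\frac{1-e^{-\lambda t}}{1+\frac{Q}{1+Q}\,e^{-\lambda t}},\qquad
\lambda=3H(1+2Q),\qquad Q(1+Q)=\frac{KU}{9H^2},
\label{vt}
\end{equation}
where $Q$ is the final value. Locality fails at the very start, when $v$ is small. This does no harm. While $v$ increases, earlier crossings have made fewer particles than they would at the present speed, and these have had longer to decay. The true friction is then below $Kv^2$, which is negligible compared with $U$. The terminal speed is reached in a time $1/\lambda$, and $\rho_r$ approaches $\frac34Qv^2$ as $a^{-4}$.

The attraction extends to inhomogeneities of finite amplitude, because the quadratic drag can be removed by the Hopf-Cole substitution familiar from interface growth \cite{kpz}. For constant slope and $\xi=0$, the field $u=e^{K\phi}$ obeys the linear equation $\Box u=KUu$. Let $\bar\phi(t)$ be a homogeneous solution with speed $\bar v\ge0$, for any $a(t)$ with $H\ge0$. Then $w=e^{K(\phi-\bar\phi)}$ satisfies
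\begin{equation}
\ddot w+(3H+2K\bar v)\,\dot w-a^{-2}\nabla^2w=0
\label{w}
\end{equation}
exactly. For each Fourier mode, $e_k=|\dot w_k|^2+k^2|w_k|^2/a^2$ obeys
\[
\dot e_k=-2(3H+2K\bar v)|\dot w_k|^2-2H\frac{k^2}{a^2}|w_k|^2\le-2He_k .
\]
The velocity and physical gradient of every mode are thus bounded by a constant times $1/a$. This describes the full nonlinear evolution as long as $w>0$ and $\partial_\mu\phi$ remains timelike and slowly varying.

The noise determines the curvature spectrum. For $|V''|\ll H(3H+2\Upsilon)$, and at leading order in $\epsilon_H=-\dot H/H^2$, we have $\zeta=-H\delta\phi/v$ and
\begin{equation}
\delta\ddot\phi+(3H+2\Upsilon)\,\delta\dot\phi+\frac{k^2}{a^2}\,\delta\phi=\xi .
\end{equation}
This is the equation of the dissipative effective theory \cite{lpsz}, with its coefficients now fixed by the model. The radiation perturbation does not enter, so the growth of fluctuations found for temperature-dependent friction is absent.

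Put $\nu=3/2+3Q$. An impulse delivered at $z=k/aH$ contributes $2^{\nu-1}\Gamma(\nu)z^{-\nu}J_\nu(z)/H$ to the late-time value of $\delta\phi$. Squaring and integrating over the time of the impulse gives
\begin{equation}
{\cal P}_\zeta=\frac{H^2D}{2\pi^2v^2}\,{\cal I}(\nu)
=\frac{c_D\,g^2\alpha\,(\Upsilon t_*)^3}{18\pi^2Q^2}\,{\cal I}(\nu),
\label{P}
\end{equation}
where, by the Weber-Schafheitlin integral,
\begin{equation}
{\cal I}(\nu)=4^{\nu-1}\Gamma(\nu)^2\int_0^\infty dz\,z^{2-2\nu}J_\nu^2(z)
=\frac{\Gamma(\frac32)\,\Gamma(\nu)^2\,\Gamma(2\nu-2)}{\Gamma(\nu-\frac12)^2\,\Gamma(2\nu-\frac12)} .
\end{equation}
Since $D\gg H^2$, the vacuum fluctuations of $\phi$ are negligible. For $Q\gg1$ one has ${\cal I}\propto Q^{-1/2}$ and ${\cal P}_\zeta\propto H^{5/2}/v$, so $n_s-1=-\frac52\epsilon_H-\dot v/Hv$.

For the example (\ref{example}), ${\cal I}=0.102$ and
\begin{equation}
{\cal P}_\zeta\simeq2.1\times10^{-9},
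\end{equation}
which is the observed amplitude. The corrections listed in Sec.~\ref{sect4} can change this number by some tens of per cent. Because ${\cal P}_\zeta\propto g^8$ at fixed $Q$ and $L$, a shift of a few per cent in $g$ compensates for them.

The absolute scale follows from $\epsilon_H=(1+Q)v^2/(2H^2M_P^2)$, with $M_P$ the reduced Planck mass. For $\epsilon_H=0.01$ the example has $V^{1/4}\simeq1\times10^{15}$~GeV and $\rho_r^{1/4}\simeq3\times10^{14}$~GeV, in the range envisaged in \cite{br}.

We have not computed the bispectrum. The general result of \cite{lpsz} is that $|f_{\rm NL}^{\rm eq}|$ is of the order of the damping rate of perturbations in units of $H$, here $6Q$. For $Q=3$ this is within the measured $f_{\rm NL}^{\rm eq}=-26\pm47$ \cite{planck}.

\section{Conclusions}
\label{concl}

The proposal of \cite{br}, that a weakly coupled two-stage interaction can warm an empty inflating universe, can be realized once the first stage is made nonadiabatic and periodic. The friction is given by Eq.~(\ref{K}), and a discrete symmetry replaces the cancellation between bosons and fermions. Equation~(\ref{family}) shows that $Q$ can be arbitrarily large under perturbative control. At the observed amplitude the example has $Q=3$, compared with $Q\le0.2$ for the finite-$N$ examples of \cite{gs}, at the cost of about thirty scalars and as many fermions.

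The results hold at leading order in weak-coupling kinetic theory, and the corrections in condition (v) are estimated by power counting. The radiation is not thermal. Additional interactions strong enough to thermalize it would require condition (iv) to be examined again. Building a complete cosmological model still requires an origin for $V(\phi)$, a fit to the spectral tilt and a transfer of the radiation to the Standard Model.

\end{document}
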